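\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\FX}[1]{\mathsf{FORMULA}[#1]\circ\mathsf{XOR}}
\newcommand{\LPN}{\mathsf{LPN}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Th}{Th}

\begin{document}

\title[Hardness of Learning Formulas of Parities]{Nearly Optimal Hardness of Learning Formulas of Parities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FX{s}$ be the class of De Morgan formulas with at most $s$ leaves, each leaf being a parity of some of the $n$ input bits. We prove that for every $\varepsilon>0$, this class cannot be PAC learned in time
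\begin{equation*}
2^{s^{1-\varepsilon}(\log n)^{O(1)}}
\end{equation*}
unless learning parity with constant noise has a quasipolynomial-time algorithm. The exponent of $s$ is optimal. Under this assumption, the result gives a negative answer to a question of Kabanets, Koroth, Lu, Myrisiotis, and Oliveira, who asked whether time $2^{\widetilde O(\sqrt s)}$ suffices, as it does for ordinary formulas. The main step is an unconditional construction of formulas of nearly linear size for approximate majority whose leaves are low-degree polynomials over $\F_2$.
\end{abstract}

\maketitle

\section{Introduction}

A basic fact of learning theory is that small De Morgan formulas can be learned much faster than by exhaustive search. Reichardt \cite{Reichardt} proved that a formula with $s$ leaves is approximated pointwise by a real polynomial of degree $O(\sqrt s)$. As a consequence, such formulas on $n$ variables can be learned from random examples, under any distribution, in time
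\begin{equation*}
n^{O(\sqrt s)}.
\end{equation*}

Kabanets, Koroth, Lu, Myrisiotis, and Oliveira \cite{KKLMO} showed that much of this square-root behavior survives when the leaves compute parities. It appears in their lower bounds, pseudorandom generators, and satisfiability algorithms. Their learning algorithm is the exception, as it does not become faster when the formula becomes smaller. In their concluding remarks they asked whether formulas of parities can be learned in time $2^{\widetilde O(\sqrt s)}$. We show that the hardness of learning parity with noise rules this out, and that the correct exponent of $s$ is $1$.

\subsection{Notation}

A \emph{De Morgan formula} is a tree of binary AND and OR gates and unary NOT gates. Its \emph{size} is its number of leaves. We write $\FX{s}$ for the class of functions on $\F_2^n$ computed by De Morgan formulas of size at most $s$ whose leaves are affine functions over $\F_2$. For a vector $x$ over a field, $|x|$ is the number of its nonzero coordinates. Logarithms are to base $2$.

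\begin{definition}
A class of Boolean functions is \emph{learnable in time $T$} if some algorithm has the following property. For every $f$ in the class and every distribution $\mathcal D$, given independent examples $(x,f(x))$ with $x\sim\mathcal D$, it outputs with probability at least $9/10$ a hypothesis $h$ with $\Prb_{x\sim\mathcal D}[h(x)\neq f(x)]\leq 1/10$. Producing $h$ and evaluating it at one point take time at most $T$ in total.
\end{definition}

This is PAC learning with fixed accuracy and confidence. The form of the hypothesis is unrestricted.

\begin{definition}
In the \emph{learning parity with noise} problem $\LPN(m,\eta)$, a secret $z\in\F_2^m$ is chosen uniformly. A sample is a pair $(v,\langle v,z\rangle+e)$, where $v\in\F_2^m$ is uniform and $e$ is an independent bit equal to $1$ with probability $\eta$. The problem is \emph{solvable in time $T$} if an algorithm running in time $T$ distinguishes independent samples from independent uniform elements of $\F_2^{m+1}$ with advantage at least $1/T$.
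\end{definition}

We allow algorithms to toss coins of bias $\eta$. This distinguishing problem is polynomially equivalent to recovering $z$; see \cite{BFKL}. To our knowledge, the best algorithms take time $2^{O(m/\log m)}$ for constant $\eta$ \cite{BKW}, and time $2^{O(m^\kappa)}$ for $\eta=m^{\kappa-1}$ with $0<\kappa<1$; see \cite{EKM}.

Our construction passes through larger alphabets. Let $K$ be a finite field of characteristic $2$. A \emph{formula of degree $d$ on $K^N$} is a De Morgan formula whose leaves have the form $\I[P(x)\neq0]$, where $P\in K[x_1,\ldots,x_N]$ has degree at most $d$. Thus formulas of degree $1$ over $\F_2$ are formulas of parities.

\begin{definition}
A \emph{$k$-separator} of \emph{length} $N$ over $K$ is a formula $F$ on $K^N$ such that $F(x)=0$ whenever at most $k$ coordinates of $x$ are nonzero, and $F(x)=1$ whenever at most $k$ coordinates of $x$ are zero.
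\end{definition}

The length of a separator can always be increased by adding unused coordinates.

\subsection{Main Results}

Our first theorem determines the exponent of $s$.

\begin{theorem}\label{thm:main}
Fix $0<\varepsilon<1$.
\begin{enumerate}
\item[(a)] Suppose that for some $C\geq1$, the class $\FX{s}$ is learnable in time $2^{s^{1-\varepsilon}(\log n)^C}$ for all large $n$ and all $s\leq n$. Then for every constant $0<\eta<1/2$, the problem $\LPN(m,\eta)$ is solvable in time $2^{(\log m)^{O(1)}}$.
\item[(b)] For all $0<\gamma<1$ and $\delta>0$ there is $\theta>0$ with the following property. If $\FX{s}$ with $s=n^\theta$ is learnable in time $2^{s^{1-\varepsilon}}$ for all large $n$, then $\LPN(m,m^{-\gamma})$ is solvable in time $2^{O(m^\delta)}$.
\end{enumerate}
\end{theorem}

Time $n^{O(s)}$ is always sufficient; see Section \ref{sec:tight}. The hard formulas in Theorem \ref{thm:main} have fewer leaves than variables. Under a stronger assumption on $\LPN$, we also exclude the square-root bound at every subquadratic polynomial size.

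\begin{theorem}\label{thm:all}
Fix $0<\theta<2$, let $\kappa=\min\{2\theta/3,(1+\theta)/3\}$, and let $0<\beta<\kappa$. If $\FX{n^\theta}$ is learnable in time $2^{n^\beta}$ for all large $n$, then $\LPN(m,m^{\kappa-1})$ is solvable in time $2^{O(m^\beta)}$.
\end{theorem}

Note that $\kappa>\theta/2$ throughout this range. For example, learning formulas with $n$ parity leaves requires time $2^{n^{2/3-o(1)}}$, unless the exponent $2/3$ for $\LPN(m,m^{-1/3})$ can be improved. Both theorems follow from an unconditional construction.

\begin{theorem}\label{thm:sep}
Fix $\varepsilon>0$ and $1/2\leq\tau<1$. There is a constant $d=d(\varepsilon)$ such that for all large $k$ there exist
\begin{enumerate}
\item[(a)] a $k$-separator over $\F_2$ of degree $d$, with size and length at most $k^{1+\varepsilon}$;
\item[(b)] a $k$-separator over $\F_2$ of degree $1$, with size at most $k^{1+\tau+\varepsilon}$ and length at most $k^{2-\tau+\varepsilon}$.
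\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:maj}
For every $\varepsilon>0$ and all large $n$, there is a formula on $\F_2^n$ of size at most $n^{1+\varepsilon}$ and degree $O_\varepsilon(\log n)$ which equals $0$ when $|x|\leq n/3$ and equals $1$ when $|x|\geq2n/3$.
\end{corollary}

\section{Previous Learning and Amplification Results}

\subsection{Reichardt's Result for Ordinary Formulas}

The bound for ordinary formulas comes from quantum query algorithms.

\begin{theorem}[Reichardt \cite{Reichardt}]\label{thm:reichardt}
If $f\colon\{0,1\}^n\to\{0,1\}$ has a De Morgan formula of size $s$ whose leaves are variables, then some real polynomial $p$ of degree $O(\sqrt s)$ satisfies $|p(x)-f(x)|\leq1/3$ for all $x\in\{0,1\}^n$.
\end{theorem}

In particular, $f$ is a linear threshold function of $n^{O(\sqrt s)}$ monomials. It can therefore be learned by linear programming, as in Klivans and Servedio \cite{KS}.

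\subsection{The Result of Kabanets et al.\ for Parity Leaves}

When the leaves are parities, Theorem \ref{thm:reichardt} expresses $f$ as a threshold of $s^{O(\sqrt s)}$ parities. The learner does not know which of the $2^n$ parities occur, so linear programming is no longer efficient. Using boosting, Kabanets et al.\ proved the following.

\begin{theorem}[Kabanets, Koroth, Lu, Myrisiotis, and Oliveira \cite{KKLMO}]\label{thm:kklmo}
For every $\theta<2$, the class $\FX{n^\theta}$ is learnable in time $2^{O(n/\log n)}$.
\end{theorem}

They also observed that a conjectured weak pseudorandom function of Boneh, Ishai, Passel\`egue, Sahai, and Wu \cite{BIPSW} would prevent learning $\FX{n^{2.8}}$ in time $2^{o(n)}$. This is a lower bound of $2^{\Omega(s^{1/2.8})}$, which is consistent with a positive answer to their question. Other candidate weak pseudorandom functions with a bottom layer of parities appear in \cite{ABGKR,BCGIKS}.

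\subsection{Monotone Amplification}

The simplest $k$-separator, over any field, is
\begin{equation}\label{eqn:grid}
\bigwedge_{i=1}^{k+1}\ \bigvee_{j=1}^{k+1}\ \I[x_{ij}\neq0].
\end{equation}
Its size and length are $(k+1)^2$. By the length--width inequality of Moore and Shannon \cite{MS}, no monotone formula in the variables does better. Our reduction, applied to \eqref{eqn:grid}, gives only the exponent $1/2$. To pass this exponent we need separators of subquadratic size.

The only external result in our construction is Valiant's bound for majority. We state it for all thresholds, which follows by fixing variables.

\begin{theorem}[Valiant \cite{Valiant}]\label{thm:valiant}
For $1\leq j\leq a$, the function $\I[|y|\geq j]$ on $\{0,1\}^a$ has a monotone formula of size $O(a^{5.3})$.
\end{theorem}

We will use only the weaker bound $O(a^6)$.

\section{Proof of Theorems \ref{thm:main}, \ref{thm:all}, and \ref{thm:sep}}

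\subsection{Reduction to Separators}

Following Kearns and Valiant \cite{KV}, we ask the learner to learn a decryption function. The encryption scheme is the standard one based on $\LPN$ \cite{GRS,ACPS}, with a repetition code. Polynomial leaves become parities after a change of features, in the manner of Pitt and Warmuth \cite{PW}.

\begin{lemma}\label{lem:reduction}
Suppose that there is a $k$-separator $F$ over $\F_2$ of length $N$, size at most $s$, and degree $d$. Let $t$ be odd, and assume that
\begin{equation*}
N\cdot\Prb[\Bin(t,\eta)>t/2]\leq k/6,\qquad n\geq(m+Nt+1)^{dt},\qquad T\leq2^k/40.
\end{equation*}
If $\FX{s}$ on $n$ variables is learnable in time $T$, then $\LPN(m,\eta)$ is solvable in time $\poly(T,n)$.
\end{lemma}

\begin{proof}
Let $J=Nt$. For $0\leq j\leq J$, let $\mathcal O_j$ be the following source of pairs $(v,c)\in\F_2^m\times\F_2^J$. Independent uniform secrets $z_1,\ldots,z_j$ are chosen once. In each pair, $v$ is uniform, $c_i=\langle v,z_i\rangle+e_i$ for $i\leq j$ with independent noise bits of bias $\eta$, and the remaining $c_i$ are uniform and independent.

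We first distinguish $\mathcal O_J$ from $\mathcal O_0$. Given $(v,c)$, choose a uniform bit $\mu$ and put $y=c+(\mu,\ldots,\mu)$. Let $X\in\F_2^n$ list all monomials of degree at most $dt$ in the coordinates of $(v,y)$, padded with zeros. There are at most $(m+J+1)^{dt}\leq n$ such monomials. Generate $T+1$ labeled examples $(X,\mu)$ in this way. Run the learner on the first $T$, and accept if it predicts the last label correctly. If it fails to make a prediction within $T$ steps, use the prediction $0$.

Under $\mathcal O_0$, the label $\mu$ is independent of $(v,y)$. The acceptance probability is therefore $1/2$.

Under $\mathcal O_J$, fix the secrets. Divide the bits
\begin{equation*}
y_i+\langle v,z_i\rangle=\mu+e_i,\qquad 1\leq i\leq J,
\end{equation*}
into $N$ groups of size $t$, take the majority in each group, and apply $F$. Every leaf of $F$ is now a polynomial of degree at most $dt$ in $(v,y)$, and hence a linear function of $X$. So the result equals $f(X)$ for a function $f\in\FX{s}$ depending only on the secrets. The majorities differ from $\mu$ independently, each with probability $\pi=\Prb[\Bin(t,\eta)>t/2]$. Since $F$ is a $k$-separator,
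\begin{equation*}
\Prb[f(X)\neq\mu]\leq\binom Nk\pi^k\leq\left(\frac{eN\pi}{k}\right)^k\leq2^{-k}.
\end{equation*}
Comparing with examples labeled by $f$, we see that the acceptance probability is at least $1-1/10-1/10-(T+1)2^{-k}\geq3/4$.

Finally, given an instance of $\LPN(m,\eta)$, choose $j\in\{1,\ldots,J\}$ uniformly. Use the given samples as $(v,c_j)$, generate the earlier coordinates from secrets of our own, and make the later coordinates uniform. This simulates $\mathcal O_j$ if the samples are noisy parities and $\mathcal O_{j-1}$ if they are uniform. By telescoping, the test above has advantage at least $1/(4J)\geq1/(4n)$.
\end{proof}

The algorithm in this proof does not use $F$, so it is enough to show that small separators exist.

Here is the plan for constructing them. Each OR in \eqref{eqn:grid} has about $k$ leaves and rejects only the zero vector. We replace it by a formula of nearly the same size which rejects every vector of weight less than $b$. Then only about $k/b$ copies are needed. The new formula uses approximate counting to discard the blocks that contain nonzero coordinates, and it accepts outright if too many blocks are discarded. Because of this last rule, the counters need to be correct only on vectors of weight less than $b$. They can therefore be built from separators whose parameter is about $b$. If those have size $b^\alpha$, we can afford $b=k^{1/\alpha}$, and the exponent improves from $\alpha$ to $2-1/\alpha$. Iterating gives the exponents $2,3/2,4/3,\ldots$.

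\subsection{Separators Yield Detectors}

The counters have the following form.

\begin{definition}
A \emph{$(u,w,g)$-detector} on $K^M$ is a formula $D$ such that $D(x)=0$ when $|x|\leq u/g$, and $D(x)=1$ when $u\leq|x|\leq w$.
\end{definition}

Nothing is required when $|x|>w$. We obtain detectors by derandomizing a random test, using the union bound argument of Adleman \cite{Adleman}.

\begin{lemma}\label{lem:sampling}
Let $S_0$ and $S_1$ be disjoint sets with $|S_0|+|S_1|\leq2^k$, and let $F$ be a $k$-separator of length $N$ over $K$. Let $\varphi\colon S_0\cup S_1\to K$ be a random function such that
\begin{equation*}
\Prb\bigl[\I[\varphi(x)\neq0]\neq\mu\bigr]\leq\frac1{2N}\qquad\text{for all }\mu\in\{0,1\}\text{ and }x\in S_\mu.
\end{equation*}
Then there are $\varphi_1,\ldots,\varphi_N$ in the support of $\varphi$ such that $F(\varphi_1(x),\ldots,\varphi_N(x))=\mu$ for all $\mu$ and all $x\in S_\mu$.
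\end{lemma}

\begin{proof}
Choose the $\varphi_i$ independently. For a fixed $x$, the probability that more than $k$ of them err is at most $\binom N{k+1}(2N)^{-k-1}\leq2^{-k-1}$. With probability at least $1/2$, this happens for no $x$.
\end{proof}

From now on, $R$ is a large integer, and $K_R$ is the field whose order is the power of $2$ in $[R^4,2R^4)$. Our random tests are built from sparse linear forms, as in the Hamming distance test of Kushilevitz, Ostrovsky, and Rabani \cite{KOR}. Working over $K_R$ makes accidental cancellation rare, and this keeps the degree bounded.

\begin{lemma}\label{lem:detector}
Fix $0<\delta<1$, let $R$ be sufficiently large, and put $g=\lceil R^{\delta^2}\rceil$. Let $u,w,M$ be positive integers with $u\leq w\leq R/\log^2R$ and $M\leq R^2$. Put $k=\lceil7w\log R\rceil$, so that $k\leq R$.
\begin{enumerate}
\item[(a)] If there is a $k$-separator over $K_R$ of degree $d$, size $\sigma$, and length at most $R^3$, then there is a $(u,w,g)$-detector on $K_R^M$ of degree $\lceil8/\delta^2\rceil d$ and size $\sigma$.
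\item[(b)] There is a $(u,w,g)$-detector on $\F_2^M$ of degree $1$ and size at most $w^2R^\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the field in question and let $q=|K|$. Let $S_0$ and $S_1$ be the sets of $x\in K^M$ with $|x|\leq u/g$ and with $u\leq|x|\leq w$, respectively. Each such $x$ is a sum of $w$ vectors of weight at most one, so
\begin{equation*}
|S_0|+|S_1|\leq(Mq)^w\leq R^{7w}\leq2^k.
\end{equation*}
For $0<\rho\leq1$, form a random linear function $\lambda$ by selecting each coordinate independently with probability $\rho$, and giving the selected coordinates independent uniform coefficients in $K$. If some nonzero coordinate of $x$ is selected, then $\lambda(x)$ is uniform, and otherwise it is zero. Hence
\begin{equation}\label{eqn:form}
\Prb[\lambda(x)\neq0]=(1-1/q)\bigl(1-(1-\rho)^{|x|}\bigr).
\end{equation}

For (a), take $\rho=\min\{1,\sqrt g/u\}$, and let $\varphi$ be the product of $t=\lceil8/\delta^2\rceil$ independent copies of $\lambda$. If $x\in S_0$, then $\Prb[\lambda(x)\neq0]\leq\rho|x|\leq g^{-1/2}$, and so $\Prb[\varphi(x)\neq0]\leq g^{-t/2}\leq R^{-4}$. If $x\in S_1$, then
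\begin{equation*}
\Prb[\varphi(x)=0]\leq t\bigl(1/q+(1-\rho)^u\bigr)\leq t\bigl(R^{-4}+e^{-\sqrt g}\bigr).
\end{equation*}
Both errors are at most $1/(2R^3)$ for large $R$, so Lemma \ref{lem:sampling} applies. Substituting the $\varphi_i$ into the leaves of the separator preserves its size and multiplies its degree by at most $t$.

For (b), take $\rho=1/u$. The probability in \eqref{eqn:form} is at most $1/(2g)\leq0.1$ on $S_0$, and at least $(1-1/e)/2>0.3$ on $S_1$. Take $t=\lceil200\ln R\rceil$ independent copies of $\lambda$, and let $\varphi$ indicate that at least $t/5$ of them are nonzero. By Hoeffding's inequality, $\varphi$ errs with probability at most $e^{-t/50}\leq R^{-4}$. By Theorem \ref{thm:valiant}, it is a formula of degree $1$ and size $O(t^6)$. Apply Lemma \ref{lem:sampling} to the separator \eqref{eqn:grid}, whose length is at most $R^3$, and replace each leaf by the formula for the corresponding $\varphi_i$. The total size is $O(k^2t^6)=O(w^2\log^8R)$, which is at most $w^2R^\delta$.
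\end{proof}

\subsection{Detectors Locate Empty Blocks}

We arrange the detectors along a tree of blocks, as is done when searching for heavy coordinates in a data stream \cite{CM}. The essential point is that property (ii) below holds regardless of how the detectors behave.

\begin{lemma}\label{lem:tree}
Let $r,g\geq2$ and $\ell,p,d\geq1$ be integers, and put $a=2gr$ and $M=pa^\ell$. Suppose that for each $1\leq h\leq\ell$ there is an $(r^{h-1},r^h,g)$-detector $D_h$ on $K^{pa^{h-1}}$ of degree $d$ and size at most $\sigma_h$. Then there is a formula $H$ on $K^M$ of degree $d$ and size at most
\begin{equation}\label{eqn:size}
M+O(a^6)\sum_{h=1}^{\ell}a^{\ell-h}\sigma_h
\end{equation}
such that
\begin{enumerate}
\item[(i)] if $|x|<r^\ell$, then $H(x)=0$;
\item[(ii)] if $H(x)=0$, then at least a $2^{-\ell}$ fraction of the coordinates of $x$ are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
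We define formulas $H_h$ on $K^{pa^h}$ and take $H=H_\ell$. Let $H_0(x)=\bigvee_{i=1}^p\I[x_i\neq0]$. For $h\geq1$, divide $x$ into $a$ equal blocks $x^1,\ldots,x^a$ and put
\begin{equation*}
H_h(x)=\Th\bigl(D_h(x^1),\ldots,D_h(x^a)\bigr)\ \vee\ \bigvee_{j=1}^a\bigl(\neg D_h(x^j)\wedge H_{h-1}(x^j)\bigr),
\end{equation*}
where $\Th$ equals $1$ exactly when at least $a/2$ of its inputs equal $1$. By Theorem \ref{thm:valiant}, the size of $H_h$ is at most $a$ times the size of $H_{h-1}$, plus $O(a^6)\sigma_h$. This gives \eqref{eqn:size}.

We verify (i) and (ii), with $h$ in place of $\ell$, by induction. Both are immediate for $h=0$.

Suppose that $|x|<r^h$. A block with $D_h(x^j)=1$ has weight greater than $r^{h-1}/g$. There are fewer than $gr=a/2$ such blocks, so the threshold term vanishes. A block with $D_h(x^j)=0$ has weight less than $r^{h-1}$, since its weight is less than $r^h$ and $D_h$ accepts all weights in $[r^{h-1},r^h]$. By induction, $H_{h-1}(x^j)=0$ for every such block. Therefore $H_h(x)=0$.

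Now suppose that $H_h(x)=0$. The threshold term vanishes, so more than half of the blocks have $D_h(x^j)=0$. Each of them must have $H_{h-1}(x^j)=0$. By induction, at least a $2^{-(h-1)}$ fraction of each of these blocks is zero, which proves (ii).
\end{proof}

\subsection{Separators Have Nearly Linear Size}

We now turn detectors back into separators.

\begin{proposition}\label{prop:step}
Fix $1<\alpha\leq2$, $1/\alpha\leq\tau<1$, and $0<\delta<(1-\tau)/5$. Let $R$ be sufficiently large and put $g=\lceil R^{\delta^2}\rceil$. Suppose that for all positive integers $u\leq w\leq R/\log^2R$ and $M\leq R^2$, there is a $(u,w,g)$-detector on $K^M$ of degree $d$ and size at most $w^\alpha R^\delta$. Then for every $1\leq k\leq R$ there is a $k$-separator over $K$ of degree $d$ with
\begin{equation*}
\text{size at most }k^{1+(\alpha-1)\tau}R^{20\delta}\qquad\text{and}\qquad\text{length at most }k^{2-\tau}R^{20\delta}.
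\end{equation*}
\end{proposition}

\begin{proof}
Implied constants in this proof depend only on $\delta$. Note that $\delta<1/10$. Put $r=\lceil R^\delta\rceil$ and $a=2gr$. Let $\ell$ be the least positive integer with $r^\ell\geq k^\tau$, and put $b=r^\ell$. Then $\ell\leq1+1/\delta$, and for large $R$ we have
\begin{equation*}
r\leq a\leq R^{2\delta},\qquad(2g)^\ell\leq4^\ell R^{\delta+\delta^2}\leq R^{2\delta},\qquad k^\tau\leq b\leq rk^\tau\leq\frac R{\log^2R}.
\end{equation*}
In particular, $a^\ell=(2g)^\ell b\leq kR^{4\delta}$. Let $M=pa^\ell$ be the least multiple of $a^\ell$ greater than $2^\ell k$. Then
\begin{equation*}
M\leq2^\ell k+a^\ell\leq kR^{5\delta}\leq R^2.
\end{equation*}
The hypothesis therefore supplies the detectors in Lemma \ref{lem:tree}, with $\sigma_h=r^{h\alpha}R^\delta$. Since $1<\alpha\leq2$,
\begin{equation*}
a^{\ell-h}\sigma_h\leq(2g)^\ell r^{\ell-h+h\alpha}R^\delta\leq b^\alpha R^{3\delta}\leq k^{\alpha\tau}R^{7\delta}.
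\end{equation*}
Using $a^6\leq R^{12\delta}$ and $\alpha\tau\geq1$ in \eqref{eqn:size}, we find that the resulting formula $H$ has size $O(k^{\alpha\tau}R^{19\delta})$.

Let $B=\lfloor k/b\rfloor+1\leq2k^{1-\tau}$, and define a formula on $(K^M)^B$ by
\begin{equation*}
F(x^1,\ldots,x^B)=\bigwedge_{j=1}^BH(x^j).
\end{equation*}
If at most $k$ coordinates are nonzero, then some $x^j$ has weight at most $k/B<b$, and $F=0$ by (i). If at most $k$ coordinates are zero, then every $x^j$ has fewer than $2^{-\ell}M$ zeros, and $F=1$ by (ii). Thus $F$ is a $k$-separator. Its size is $O(k^{1-\tau+\alpha\tau}R^{19\delta})$ and its length is at most $2k^{2-\tau}R^{5\delta}$. These satisfy the stated bounds for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sep}]
For (b), apply Proposition \ref{prop:step} with $K=\F_2$, $d=1$, $\alpha=2$, $R=k$, and $\delta<\min\{\varepsilon/20,(1-\tau)/5\}$. Its hypothesis is Lemma \ref{lem:detector}(b).

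For (a), call $\alpha\in(1,2]$ \emph{attainable} if for every $\xi>0$ there is $d$ such that, for all large $R$ and all $1\leq k\leq R$, there is a $k$-separator over $K_R$ of degree $d$ with size and length at most $k^\alpha R^\xi$. By \eqref{eqn:grid}, the exponent $2$ is attainable.

Suppose that $\alpha$ is attainable, and let $\xi>0$. Choose $\delta<\min\{\xi/20,(1-1/\alpha)/5\}$ and apply the definition with $\delta/2$ in place of $\xi$. For each $w\leq R/\log^2R$, we obtain a $\lceil7w\log R\rceil$-separator of bounded degree whose size and length are at most
\begin{equation*}
(8w\log R)^\alpha R^{\delta/2}\leq w^\alpha R^\delta\leq R^3.
\end{equation*}
By Lemma \ref{lem:detector}(a), the hypothesis of Proposition \ref{prop:step} holds over $K_R$ with a degree independent of $R$. Taking $\tau=1/\alpha$ gives $k$-separators with size and length at most $k^{2-1/\alpha}R^\xi$. So $2-1/\alpha$ is attainable. It follows by induction that $1+1/j$ is attainable for every integer $j\geq1$.

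Take $j>3/\varepsilon$, $\xi=\varepsilon/3$, and $R=k$. This gives a $k$-separator over $K_R$ of bounded degree, with size and length at most $k^{1+2\varepsilon/3}$. Restrict its inputs to $\F_2\subseteq K_R$. Let $\omega_1,\ldots,\omega_\nu$ be a basis of $K_R$ over $\F_2$, where $\nu=O(\log k)$. Every leaf polynomial can be written as $P=\sum_i\omega_iP_i$, where the $P_i$ have coefficients in $\F_2$ and degree at most $\deg P$. On inputs from $\F_2$ we have $\I[P\neq0]=\bigvee_i\I[P_i\neq0]$. This substitution multiplies the size by $\nu$, and the result is at most $k^{1+\varepsilon}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:maj}]
Take the separator of Theorem \ref{thm:sep}(a) with $k=n$, and let $N$ be its length. Let $\varphi$ be the majority of $t$ independently and uniformly chosen coordinates, with $t$ odd. This is a polynomial of degree at most $t$. On an input of weight at most $n/3$ or at least $2n/3$, it errs with probability at most $(8/9)^{t/2}$. This is at most $1/(2N)$ for some $t=O(\log n)$, and Lemma \ref{lem:sampling} completes the proof.
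\end{proof}

\subsection{Fast Learners Solve Noisy Parity}

It remains to choose the parameters in Lemma \ref{lem:reduction}. Throughout, $m$ is sufficiently large. We use the standard estimate
\begin{equation}\label{eqn:chernoff}
\Prb[\Bin(t,\eta)>t/2]\leq\bigl(4\eta(1-\eta)\bigr)^{t/2}\qquad(0<\eta<1/2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In both parts we use Theorem \ref{thm:sep}(a), with $d=d(\varepsilon)$ and $N=\lfloor k^{1+\varepsilon}\rfloor$.

For (a), put $k=\lceil(\log m)^{3C/\varepsilon^2}\rceil$ and $s=N$. Choose an odd $t=O(\log k)$ so that the right side of \eqref{eqn:chernoff} is at most $1/N$, and put $n=(m+Nt+1)^{dt}$. Then $s\leq n$ and $\log n=O(\log m\log\log m)$, so $\log n\leq(\log m)^2$. The running time $T$ of the learner satisfies
\begin{equation*}
\log T\leq k^{1-\varepsilon^2}(\log m)^{2C}\leq k^{1-\varepsilon^2/3}.
\end{equation*}
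All hypotheses of Lemma \ref{lem:reduction} hold, and $\poly(T,n)=2^{(\log m)^{O(1)}}$.

For (b), we may assume that $\delta\leq1/2$. Put $k=\lfloor m^\delta\rfloor$, so that $N\leq m$. Fix an odd constant $t>2/\gamma$. For $\eta=m^{-\gamma}$, the right side of \eqref{eqn:chernoff} is at most $1/m$. Put
\begin{equation*}
n=m^{2dt}\geq(m+Nt+1)^{dt}\qquad\text{and}\qquad\theta=\frac{\delta(1+\varepsilon)}{2dt}.
\end{equation*}
The separator has size at most $m^{\delta(1+\varepsilon)}=n^\theta$, and the learner has $\log T\leq m^{\delta(1-\varepsilon^2)}=o(k)$. Lemma \ref{lem:reduction} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Put $\tau=1/2$ if $\theta\leq1$, and $\tau=2-1/\kappa$ otherwise. In both cases,
\begin{equation*}
1/2\leq\tau<1,\qquad1+\tau=\theta/\kappa,\qquad2-\tau\leq1/\kappa.
\end{equation*}
Fix $\beta<\zeta<\kappa$ and put $k=\lfloor m^\zeta\rfloor$. For a small $\varepsilon>0$, Theorem \ref{thm:sep}(b) gives a $k$-separator of degree $1$, size at most $k^{\theta/\kappa+\varepsilon}$, and length $N=\lfloor k^{1/\kappa+\varepsilon}\rfloor$. If $\varepsilon$ is small enough, then the size is at most $m^\theta$, we have $N<m$, and $\eta=m^{\kappa-1}$ satisfies
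\begin{equation*}
\frac{\eta N}{k}\leq m^{\kappa-1}k^{(1-\kappa)/\kappa+\varepsilon}\leq m^{-(1-\kappa)(1-\zeta/\kappa)+\varepsilon}\leq\frac16.
\end{equation*}
Take $t=d=1$ and $n=2m$. The learner has $\log T\leq(2m)^\beta=o(k)$. By Lemma \ref{lem:reduction}, $\LPN(m,\eta)$ is solvable in time $2^{O(m^\beta)}$.
\end{proof}

\subsection{Tightness}\label{sec:tight}

The exponent $1$ in Theorem \ref{thm:main} cannot be raised. Over $\F_2$, the degree of an AND or an OR is at most the sum of the degrees of its inputs. So every function in $\FX{s}$ is a polynomial of degree at most $s$, that is, a linear function of at most $(n+1)^s$ monomials. Linear functions are learnable by Gaussian elimination \cite{HSW}, and hence $\FX{s}$ is learnable in time $2^{O(s\log n)}$. Some complexity assumption is also necessary. If $\mathsf P=\mathsf{NP}$, then a formula consistent with a given sample can be found efficiently, and the class is learnable in polynomial time.

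The exponent in Theorem \ref{thm:sep}(a) is optimal for a similar reason. A $k$-separator over $\F_2$ of size $s$ and degree $d$ computes a nonzero multilinear polynomial of degree at most $sd$. This polynomial equals $1$ at the indicator vector of any of its inclusion-minimal monomials, and it vanishes on all vectors of weight at most $k$. Therefore $sd>k$. The same argument gives $sd>n/3$ in Corollary \ref{cor:maj}.

We do not know whether Theorem \ref{thm:all} is sharp. For $s=n^\theta$ with $1\leq\theta<2$, it leaves a gap between $2^{n^{(1+\theta)/3-o(1)}}$ and the upper bound of Theorem \ref{thm:kklmo}. Our results concern distribution-free learning from random examples, and they say nothing about learning under the uniform distribution.

\end{document}
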